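\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\inn}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\diva}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{Cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}

\title[The semigeostrophic equations on surfaces]{Well-posedness and finite-time breakdown for the semigeostrophic equations on surfaces}
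\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible semigeostrophic equations on an arbitrary compact oriented surface, with or without boundary, and with non-vanishing Coriolis term. We prove local existence and uniqueness for stable pressures of class $C^{2,\alpha}$, with an explicit existence time, and we show that the solution continues as long as its stability matrix stays bounded and uniformly positive. The result cannot be made global: in every geometry, except possibly the flat torus with constant Coriolis term, some smooth stable solution breaks down in finite time. On the rotating sphere and hemisphere, where the Coriolis term vanishes along the equator, even local existence is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
The semigeostrophic equations describe slow atmospheric motions dominated by the rotation of the Earth (see Hoskins \cite{H75} and Cullen \cite{C06}). On a flat domain with constant Coriolis term they have a dual formulation, studied by Benamou and Brenier \cite{BB98}, in which a transport equation is coupled with a Monge--Amp\`ere equation. On the flat torus it leads to the local classical solutions of Loeper \cite{L06}, for Dini continuous dual densities, and to the global weak solutions of Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF12}. For the lifespan of small solutions in that setting see Armegioiu \cite{A26}.

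When the Coriolis term varies or the domain is curved, the dual formulation is lost. A formal theory on the sphere was developed by Cullen, Douglas, Roulstone and Sewell \cite{CDRS05}. Cheng, Cullen and Feldman \cite{CCF18} proved local existence and uniqueness on the flat torus, with variable Coriolis term, for pressures in $C^{4,\alpha}$. Wilkinson \cite{W18} approached simply connected domains of $\R^3$ through a div-curl system for the velocity. The work closest to ours is that of Silini \cite{S22}. He proved local existence, without uniqueness, on simply connected planar domains with a conformally flat metric and a non-vanishing Coriolis term, for pressure gradients in $H^k$, $k\ge4$. He also raised the question of whether the equations make sense along the equator.

We remove the topological restriction from Silini's theorem, lower the regularity, and add uniqueness and a continuation criterion. We then turn to the two remaining restrictions, the short time interval and the non-vanishing of the Coriolis term, and prove that neither can be dropped.

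\subsection{Formulation}
Let $(M,g)$ be a smooth, compact, connected and oriented surface, with smooth and possibly empty boundary. We denote by $K$ its Gauss curvature, by $\nabla$ the gradient and the Levi-Civita connection, and by $J$ the rotation by $\pi/2$. Let $\D$ be the orthogonal complement in $L^2$ of $\{\nabla\pi:\pi\in H^1(M)\}$, that is, the space of divergence-free fields tangent to $\partial M$. The Coriolis term $f$ is smooth and, except in Theorem \ref{thm:equator}, positive. With $D_t=\partial_t+\nabla_u$, the equations for the velocity $u$, the pressure $p$ and the geostrophic wind $u_G$ are
\begin{equation}\label{eq:SG}
D_tu_G+fJ(u-u_G)=0,\qquad fu_G=J\nabla p,\qquad u(t)\in\D.
\end{equation}
In terms of $w:=\nabla p/f=-Ju_G$, the first equation reads
\begin{equation}\label{eq:w}
D_tw=f(Jw-u).
\end{equation}
Write $(\nabla w)z=\nabla_zw$ and $(a\otimes b)z=\inn{b,z}a$, and define
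\[
A:=\nabla w+f\I,\qquad Q:=fA=\nabla^2p-\nabla p\otimes\nabla\log f+f^2\I.
\]
We call $Q$ the \emph{stability matrix}. Multiplying \eqref{eq:w} by $f$ gives
\begin{equation}\label{eq:p}
\partial_t\nabla p+Qu=fJ\nabla p.
\end{equation}
Inequalities between matrices refer to their quadratic forms. The pressure is \emph{stable} if
\[
\lambda(p):=\min\{\inn{Qe,e}:e\in TM,\ \abs e=1\}>0.
\]
This is the condition used in \cite{CCF18,S22}; the matrix $\I+\mathcal Q$ of \cite{S22} is the symmetric part of $f^{-2}Q$. A solution is \emph{classical} if $\nabla p$ and $u$ are continuous in time with values in $C^1(M)$ and $\partial_t\nabla p$ is continuous. It is stable if $p_t=p(t,\cdot)$ is stable for every $t$. Pressures that differ by a function of time are identified.

\subsection{Main results}
\begin{theorem}[Well-posedness]\label{thm:local}
Let $\alpha\in(0,1)$ and let $p_0\in C^{2,\alpha}(M)$ be stable. Then \eqref{eq:SG} has a stable classical solution with initial pressure $p_0$ on a maximal interval $[0,T^*)$, with $\nabla p,u\in L^\infty_{\rm loc}([0,T^*);C^{1,\alpha})$. Moreover:
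\begin{enumerate}
\item[(i)] for some $c=c(M,g,f,\alpha)>0$,
\[
T^*\ge c\biggl(\frac{\lambda(p_0)}{1+\norm{\nabla p_0}_{C^{1,\alpha}}}\biggr)^{11/\alpha};
\]
\item[(ii)] every classical solution with initial pressure $p_0$ coincides with $(p,u)$ as long as both exist;
\item[(iii)] if $\nabla p_0\in Y$, where $Y=C^{k,\alpha}$ with $k\ge2$ or $Y=H^k$ with $k\ge3$, then $\nabla p,u\in L^\infty_{\rm loc}([0,T^*);Y)$;
\item[(iv)] if $T^*<\infty$, then $\limsup_{t\uparrow T^*}\bigl(\norm{\nabla^2p_t}_{L^\infty}+\lambda(p_t)^{-1}\bigr)=\infty$.
\end{enumerate}
\end{theorem}

For $\nabla p_0\in H^k$, the existence time in \cite{S22} has the same form as (i), with the $H^k$ norm and the exponent $k^2+k+2\ge22$. Taking $\alpha=11/12$ gives the exponent $12$, with only the $H^3$ norm, for every $k$. (We assume throughout that the boundary is smooth, whereas \cite{S22} allows class $C^{k+1}$.) Part (iv) is a criterion in the spirit of Beale, Kato and Majda \cite{BKM84}. Both of its alternatives occur.

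\begin{theorem}[Finite-time breakdown]\label{thm:breakdown}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\partial M\neq\emptyset$. For every $\eps>0$ there is a stable $p_0\in C^\infty(M)$ with
\[
\norm{\nabla p_0}_{L^\infty}\le\eps,\qquad\lambda(p_0)\ge\min f^2-\eps,\qquad T^*\le\eps.
\]
The bound $T^*\le\eps$ holds for all stable $C^{2,\alpha}$ data in a $C^1$ neighbourhood of $p_0$. If $K\equiv0$ and $f$ is constant, these solutions satisfy $\limsup_{t\uparrow T^*}\norm{\nabla^2p_t}_{L^\infty}=\infty$.
\item[(b)] Suppose that $f$ is not constant or that $K\not\equiv0$. Then there are $T>0$ and a classical solution with $\nabla p,u\in C([0,T];C^\infty(M))$ such that
\[
c(T-t)\le\lambda(p_t)\le C(T-t)\qquad\text{for }0\le t\le T,
\]
for some $c,C>0$. Every classical continuation has $\lambda(p_t)<0$ immediately after $T$.
\end{enumerate}
In particular, if all smooth stable data have global stable classical solutions, then $M$ is a flat torus and $f$ is constant.
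\end{theorem}

The last theorem concerns the unit sphere of $\R^3$. After rescaling time and pressure, its Coriolis term is $f=x_3$.

\begin{theorem}[Non-existence up to the equator]\label{thm:equator}
Let $M$ be the unit sphere or its closed northern hemisphere, and let $f=x_3$. Let $h$ be smooth, with compact support in $\{x_3>0\}$ and $\int hx_1x_3^{-2}\ne0$. For all sufficiently small $\sigma\neq0$, the pressure $p_0=\sigma h$ satisfies $Q\ge\frac12f^2\I$, but for no $T>0$ does \eqref{eq:SG} have a distributional solution with this initial pressure and
\[
u\in L^\infty(0,T;L^2),\qquad u_G\in C([0,T];H^1).
\]
\end{theorem}

We do not decide global regularity on the flat torus with constant $f$, nor the existence of global weak solutions in the other geometries. We do not claim that the exponent in Theorem \ref{thm:local}(i) is optimal.

\subsection{Structure of the paper and strategy of the proof}
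Section \ref{sec:elliptic} treats the elliptic problem for the velocity, also when $Q$ degenerates at one point. We use Silini's observation that transposing the Jacobian of the pressure gradient produces a cancellation. In Section \ref{sec:existence} the same transposition yields a circulation theorem, and with it a fixed point argument that does not depend on the topology.

In Section \ref{sec:continuation} we recover the H\"older norm of $Q$ from its determinant and one boundary quantity, both of which obey ordinary differential equations along the flow.

Section \ref{sec:breakdown} proves Theorem \ref{thm:breakdown}. Fronts at a rigid wall are known in special models since Hoskins and Bretherton \cite{HB72}. Here we show that, at small energy, boundary particles follow the characteristics of a Burgers-type equation and are forced to collide. In the interior we exploit the failure of potential vorticity conservation (compare \cite{CDRS05}). We prescribe a degenerate final state and solve backwards from it, a strategy familiar from Merle \cite{M90}. Theorem \ref{thm:equator} is proved in Section \ref{sec:equator}.

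\section{Explicit elliptic estimates}\label{sec:elliptic}

\subsection{Set-up}
Constants may always depend on $(M,g,f)$ and on the regularity indices. Given a matrix field $Q$ and a vector field $F$, we look for
\begin{equation}\label{eq:lin}
u\in\D\quad\text{such that}\quad Qu-F\in\D^\perp.
\end{equation}
If $Q$ is bounded and $Q\ge\lambda\I>0$, the Lax--Milgram lemma gives a unique solution, and $\norm u_{L^2}\le\lambda^{-1}\norm F_{L^2}$. By the Hodge decomposition \cite{Sch95}, $u$ is an orthogonal sum $J\nabla\psi+u_H$. Here $\psi$ vanishes on $\partial M$ (or has zero mean, if $M$ is closed), and $u_H$ lies in a fixed finite-dimensional space of smooth fields. With $\curl=-\diva J$ and $\cof Q=-JQJ$, we get
\begin{equation}\label{eq:psi}
\diva(\cof(Q)\nabla\psi)=\curl(F-Qu_H).
\end{equation}
Classical elliptic theory \cite{GT} therefore applies. In particular $u$ is smooth if $Q$ and $F$ are, and
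\begin{equation}\label{eq:half}
\norm u_{C^{1/2}}\le C(\lambda,\norm Q_{C^{1/2}})\norm F_{C^{1/2}}.
\end{equation}
Locally we may also write $u=J\nabla\phi$, with $\phi$ constant along the boundary, and drop $u_H$.

Following \cite{S22}, we extend the stability matrix to arbitrary vector fields by
\[
Q[\xi]:=(\nabla\xi)^T-\xi\otimes\nabla\log f+f^2\I.
\]
Let $\lambda[\xi]$ be the minimum of its quadratic form on unit vectors. Up to terms with no derivative of $\xi$, the one-form associated with $(\nabla\xi)^Tv$ is $v^k\,d\xi_k$, whose differential is $dv^k\wedge d\xi_k$. Hence
\begin{equation}\label{eq:cancel}
\curl((\nabla\xi)^Tv)\ \text{ is bilinear in $(\xi,\nabla\xi)$ and $(v,\nabla v)$, with smooth coefficients.}
\end{equation}

\subsection{Uniformly elliptic estimates}
When $\lambda[\xi]>0$, let $U[\xi]$ be the solution of \eqref{eq:lin} with $Q=Q[\xi]$ and $F=fJ\xi$. By \eqref{eq:p}, a stable solution has $u=U[\nabla p]$.

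\begin{proposition}\label{prop:U}
Let $\xi\in C^{1,\alpha}$ with $\lambda:=\lambda[\xi]>0$, and put $R=1+\norm\xi_{C^{1,\alpha}}$ and $\Theta=R/\lambda$. Then:
\begin{enumerate}
\item[(a)] $\norm{U[\xi]}_{C^{1,\alpha}}\le C\Theta^{10/\alpha}$;
\item[(b)] for $Y$ as in Theorem \ref{thm:local}, $\norm{U[\xi]}_Y\le C'(1+\norm\xi_Y)$, with $C'$ depending on upper bounds for $R$ and $1/\lambda$;
\item[(c)] $\norm{U[\xi]}_{C^\gamma}\le C''$, with $\gamma>0$ and $C''$ depending only on upper bounds for $\norm\xi_{C^1}$ and $1/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $U$ is continuous from $C^1$ to $L^2$, so by approximation we may take $\xi$ smooth. We have $\Theta\ge c$ and $\norm{U[\xi]}_{L^2}\le C\Theta$. Work in finitely many charts that flatten the boundary. By \eqref{eq:cancel}, Equation \eqref{eq:psi} takes the form
\begin{equation}\label{eq:nondiv}
\tr(\sA D^2\psi)+\sfb\cdot D\psi=\sh,
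\end{equation}
where $\sA$ is symmetric and $\sA,\sfb,\sh$ are affine in $(\xi,D\xi)$.

(a) After division by $R$, we have $\sA\ge c\Theta^{-1}\I$, $\norm{\sA}_{C^\alpha}+\norm{\sfb}_{C^\alpha}\le C$ and $\norm\sh_{C^\alpha}\le C\Theta$. Fix $x_0$ and put $z=\sA(x_0)^{-1/2}(x-x_0)$. Let $B_r^+$ be the intersection of $\{\abs z<r\}$ with the image of the domain, which is locally a plane or a half-plane. The Schauder estimate for the Laplacian gives
\begin{align*}
[D_z^2\psi]_{\alpha;B^+_{r/2}}&\le C\bigl([\Delta_z\psi]_{\alpha;B_r^+}+r^{-\alpha}\norm{D^2_z\psi}_{L^\infty}\bigr)\\
&\le C\bigl(\Theta+r^\alpha\norm\psi_{C^{2,\alpha}}+r^{-\alpha}\norm\psi_{C^2}\bigr).
\end{align*}
Returning to the variable $x$ costs a factor $C\Xi$, where $\Xi:=\Theta^{1+\alpha/2}$. For $x$ outside $B_{r/2}^+$, the H\"older quotient of $D^2\psi$ between $x$ and $x_0$ is at most $C\Theta^{\alpha/2}r^{-\alpha}\norm\psi_{C^2}$. Taking the supremum over $x_0$ and choosing $r^\alpha=c/\Xi$, we obtain
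\[
\norm\psi_{C^{2,\alpha}}\le C\Xi\Theta+C\Xi^2\norm\psi_{C^2}.
\]
Now use $\norm\psi_{C^2}\le\ell^\alpha\norm\psi_{C^{2,\alpha}}+C\ell^{-2}\norm{\nabla\psi}_{L^2}$ with $\ell^\alpha=c\,\Xi^{-2}$. This gives $\norm\psi_{C^{2,\alpha}}\le C\Xi^{2+4/\alpha}\Theta$, and the total exponent of $\Theta$ is $1+(2+\alpha)^2/\alpha\le10/\alpha$.

(b) Differentiate \eqref{eq:nondiv} $k-1$ times. Near the boundary use tangential derivatives, and recover the normal ones from the equation. Apply the Schauder estimate or the $H^2$ estimate, according to $Y$. By (a), $\psi$ is bounded in $C^{2,\alpha}$. The H\"older and Gagliardo--Nirenberg interpolation inequalities therefore bound every commutator term by $\delta\norm{\nabla\psi}_Y+C_\delta(1+\norm\xi_Y)$, with $\delta>0$ arbitrary. The first term is absorbed.

(c) We recall the planar estimate of Bers and Nirenberg (see \cite{AIM}): for bounded, measurable and uniformly elliptic $\sA$ on $\R^2$, there is $r>2$ such that
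\[
\norm{D^2\varphi}_{L^r}\le C\norm{\tr(\sA D^2\varphi)}_{L^r}
\]
for compactly supported $\varphi\in W^{2,r}$, where $r$ and $C$ depend only on the ellipticity bounds. Indeed, $2\tr(\sA D^2\varphi)/\tr\sA=\Delta\varphi+\operatorname{Re}(\mu\,\mathcal S\Delta\varphi)$ with $\sup\abs\mu<1$, and the $L^r$ norm of the Beurling transform $\mathcal S$ tends to $1$ as $r\to2$. A partition of unity and odd reflection at the boundary give $\norm\psi_{W^{2,r}}\le C(1+\norm\psi_{W^{1,r}})$. We conclude by interpolation with the $H^1$ bound and by Morrey's inequality.
\end{proof}

\subsection{Degeneracy at one point}
This subsection is needed only for Theorem \ref{thm:breakdown}(b). The commutator argument in the first proof is that of Kohn and Nirenberg \cite{KN67}.

\begin{lemma}\label{lem:KN}
Let $B\Subset B'$ be discs in $\R^2$ and let $y_*\in B$. Let $\sA$ be a smooth, not necessarily symmetric, matrix field on $\overline{B'}$ with $\sA\ge c_0\abs{y-y_*}^2\I$ and $\tr\sA\ge c_0>0$. Put $L=\diva(\sA\nabla\,\cdot\,)$. Then, for smooth $\phi$ and $k\ge1$,
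\[
\norm{\nabla\phi}_{H^{k-1}(B)}\le C\norm{L\phi}_{H^k(B')}+C\Bigl(\int_{B'}\inn{\sA\nabla\phi,\nabla\phi}\Bigr)^{1/2}.
\]
The constant depends only on $k,c_0,B,B'$ and on bounds for finitely many derivatives of $\sA$.
\end{lemma}

\begin{proof}
Translate $y_*$ to $0$, and let $(a^{ij})$ be the symmetric part of $\sA$. We may assume that $a^{11}\ge c_0/4$ in a small disc $B_r$. The field $Z=a^{1j}\partial_j$ satisfies $(Z\varphi)^2\le a^{11}\inn{\sA\nabla\varphi,\nabla\varphi}$. For $\varphi\in C_c^\infty(B_r)$,
\[
\int a^{11}\varphi^2=\int(Zy_1)\varphi^2=-\int y_1\bigl(2\varphi Z\varphi+\varphi^2\diva Z\bigr).
\]
For small $r$ it follows that $\norm\varphi_{L^2}^2\le Cr^2\abs{\int\varphi L\varphi}$.

We apply this to $\partial^\beta\varphi$ with $\abs\beta\le k$. The commutator $[L,\partial^\beta]$ has order at most $\abs\beta+1$. Its top-order terms contribute integrals $I=\int\mathsf c\,\partial^\beta\varphi\,\partial^{\beta'}\varphi$ with $\abs{\beta'}=\abs\beta+1$. Integrate by parts $2\abs\beta+1$ times, always removing a derivative from the factor of higher order, so as to exchange $\beta$ and $\beta'$. This gives $I=-I+O(\norm\varphi^2_{H^k})$. Consequently
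\[
\norm\varphi_{H^k}^2\le Cr^2\bigl(\norm\varphi_{H^k}\norm{L\varphi}_{H^k}+\norm\varphi_{H^k}^2\bigr).
\]
Fixing $r$ small enough, we get $\norm\varphi_{H^k}\le C\norm{L\varphi}_{H^k}$.

On $B'\setminus B_{r/4}$ the operator is uniformly elliptic. Normalize $\phi$ to have zero mean there. Interior estimates then bound its $H^{k+1}$ norm on $(B\cup B_r)\setminus B_{r/2}$ by the right-hand side of the statement. It remains to take $\varphi=\eta\phi$, where $\eta\in C_c^\infty(B_r)$ equals $1$ on $B_{r/2}$.
\end{proof}

\begin{proposition}\label{prop:deg}
Let $x_*$ be an interior point of $M$ and let $Q$ be smooth.
\begin{enumerate}
\item[(a)] If $Q\ge c_0d(x,x_*)^2\I$ and $\tr Q>0$, then \eqref{eq:lin} has a unique smooth solution for every smooth $F$.
\item[(b)] If $Q\ge c_0(s+d(x,x_*)^2)\I$ with $0<s\le1$, then every smooth $v\in\D$ satisfies, for $k\ge2$,
\[
\norm v_{H^k}\le C\bigl(s^{-1}\norm{\curl(Qv)}_{H^{k-1}}+s^{-k}\norm v_{L^2}\bigr).
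\]
Here $C$ depends on $c_0$, $x_*$ and finitely many derivatives of $Q$, but not on $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $u^\delta$ solve \eqref{eq:lin} with $Q+\delta\I$ in place of $Q$. Its energy $\int\inn{(Q+\delta\I)u^\delta,u^\delta}$ is at most $\norm F_{L^2}\norm{u^\delta}_{L^2}$. Apply Lemma \ref{lem:KN} to a local stream function near $x_*$, and the classical local estimates elsewhere. We obtain $\norm{u^\delta}_{H^k}\le C_{k,F}(1+\norm{u^\delta}_{L^2}^{1/2})$ for every $k$, uniformly in $\delta$. Thus a subsequence converges in $C^\infty$ as $\delta\to0$. Uniqueness holds because $Q$ is positive almost everywhere.

(b) Write $v=J\nabla\psi+v_H$ and $L=\diva(\cof(Q)\nabla\,\cdot\,)$. Let $\varphi=\eta\psi$, with $\eta$ a fixed cutoff near $x_*$. For $\abs\beta=k$,
\[
cs\norm{\nabla\partial^\beta\varphi}_{L^2}^2\le\Bigl|\int\partial^\beta\varphi\,L\partial^\beta\varphi\Bigr|\le C\bigl(\norm{L\varphi}_{H^{k-1}}+\norm\varphi_{H^k}\bigr)\norm\varphi_{H^{k+1}}.
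\]
Away from $x_*$ the ellipticity is uniform in $s$. Therefore $s\norm v_{H^k}\le C(\norm{\curl(Qv)}_{H^{k-1}}+\norm v_{H^{k-1}})$. Finally, use $\norm v_{H^{k-1}}\le\delta\norm v_{H^k}+C\delta^{1-k}\norm v_{L^2}$ with $\delta$ a small multiple of $s$.
\end{proof}

\section{Local-in-time existence in Eulerian coordinates}\label{sec:existence}

\subsection{Dynamics of the stability matrix}
Let $u$ be continuous in time with values in $C^1\cap\D$, and let $X_t$ be its flow. Let $w$ be a $C^1$ solution of \eqref{eq:w}. The vector $z=dX_t(z_0)$ satisfies $D_tz=\nabla_zu$. Commuting covariant derivatives along the flow gives
\[
D_t\nabla_zw=\nabla_z\bigl(f(Jw-u)\bigr)+K\bigl(\inn{z,w}u-\inn{u,w}z\bigr).
\]
When we add $D_t(fz)$, the terms containing $\nabla u$ cancel. We are left with
\begin{equation}\label{eq:N}
\begin{gathered}
D_t(Az)=Nz,\\
N:=fJ(A-f\I)+(Jw-u)\otimes\nabla f+\inn{u,\nabla f}\I+K\bigl(u\otimes w-\inn{u,w}\I\bigr).
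\end{gathered}
\end{equation}
Suppose now that $fw$ is a gradient. Then $A=S+\omega J$, with $S$ symmetric and $\omega=\inn{\nabla f,Jw}/(2f)$. Since $X_t$ preserves area, $D_t\det A=\tr(\adj(A)N)$. Using $\adj A=(\tr A)\I-A$ and $\tr(\adj(A)J)=2\omega$, we find
\begin{equation}\label{eq:det}
D_t\det A=\inn{\nabla f,(\tr A-f)Jw+A(u-Jw)}-K\inn{w,Au}.
\end{equation}
By \eqref{eq:w}, $D_t\omega$ is a smooth function of $(x,w,u)$ that vanishes when $w=u=0$. Since $\det S=\det A-\omega^2$, it follows that
\begin{equation}\label{eq:G}
D_t\det S=G(x,w,u,A),
\end{equation}
where $G$ is the right-hand side of \eqref{eq:det} minus $2\omega D_t\omega$.

\subsection{Energy estimates}
Testing \eqref{eq:w} against $w$, and using that $fw\in\D^\perp$, shows that classical solutions satisfy
\begin{equation}\label{eq:energy}
\norm{w_t}_{L^2}=\norm{w_0}_{L^2}.
\end{equation}

\begin{lemma}\label{lem:diff}
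Let $(p,u)$ be a stable classical solution. Let $(p^a,u^a)$ have the same regularity, with $u^a(t)\in\D$, and put
\[
\E=\partial_t\nabla p^a+Q[\nabla p^a]u^a-fJ\nabla p^a,\qquad\zeta=\nabla(p-p^a),\qquad v=u-u^a.
\]
Then
\[
\norm v_{L^2}+\Bigl|\frac d{dt}\norm\zeta_{L^2}\Bigr|\le\frac C{\lambda(p_t)}\bigl(\norm\zeta_{L^2}+\norm\E_{L^2}\bigr),
\]
with $C$ depending on upper bounds for $\norm{\nabla p}_{C^1}$ and $\norm{u^a}_{C^1}$.
\end{lemma}

\begin{proof}
Subtracting the two equations gives
\[
\partial_t\zeta+\nabla_{u^a}\zeta+Q[\nabla p]v=\inn{u^a,\nabla\log f}\zeta+fJ\zeta-\E.
\]
Because $\zeta$ is a gradient, $\nabla_{u^a}\zeta=\nabla\inn{u^a,\zeta}-(\nabla u^a)^T\zeta$. Testing against $v\in\D$ therefore bounds $\norm v_{L^2}$. Testing against $\zeta$ removes the transport term and gives the other bound.
\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem \ref{thm:local}(i)--(iii)]
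Put $\xi_0=\nabla p_0$, $R=1+\norm{\xi_0}_{C^{1,\alpha}}$, $\lambda_0=\lambda(p_0)$ and $\Theta_0=R/\lambda_0$. Suppose we are given $u\in C([0,T];C^1\cap\D)$ with $\norm u_{C^{1,\alpha}}\le V$, where $V\ge1$ and $TV\le1$. Solve the linear transport equation \eqref{eq:w} along the flow, with datum $\xi_0/f$, and set $\tilde\xi=fw$. No boundary condition is needed, since $u$ is tangent to $\partial M$. There is a constant $C_0\ge1$, independent of the data, such that
\begin{equation}\label{eq:transport}
\norm{\tilde\xi}_{C^{1,\alpha}}\le C_0R,\qquad\norm{\partial_t\tilde\xi}_{C^0}\le C_0RV,\qquad\lambda[\tilde\xi(t)]\ge\lambda_0-C_0RVt.
\end{equation}
The first two bounds are the usual transport estimates. The third follows from \eqref{eq:N}, written as $D_tA=N-A\nabla u$, because $Q[\tilde\xi]$ and $fA$ have the same quadratic form.

Let $\mathcal C$ be the set of paths $\xi\in C([0,T];C^1)$ with $\norm\xi_{C^{1,\alpha}}\le C_0R$ and $\lambda[\xi]\ge\lambda_0/2$ that are $C_0RV$-Lipschitz in time with values in $C^0$. This set is non-empty, compact and convex, since $\lambda[\cdot]$ is concave. By Proposition \ref{prop:U}(a), we can fix $V=C\Theta_0^{10/\alpha}\ge1$ so that $\norm{U[\xi]}_{C^{1,\alpha}}\le V$ on $\mathcal C$. Choose
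\[
T=V^{-1}\min\{1,(2C_0\Theta_0)^{-1}\}\ge c\,\Theta_0^{-11/\alpha}.
\]
By \eqref{eq:transport}, the map $\xi\mapsto u=U[\xi]\mapsto\tilde\xi$ sends $\mathcal C$ into itself. It is continuous, by compactness and by uniqueness for the two linear problems. Schauder's theorem provides a fixed point $\xi$.

We must check that $\xi$ is a gradient. From \eqref{eq:w} and the definition of $U$,
\[
D_t\xi=(\nabla\xi)^Tu+fJ\xi-Q[\xi]u=(\nabla\xi)^Tu+\nabla\pi
\]
for some $\pi(t)\in C^1(M)$. For $z=dX_t(z_0)$ we deduce that $D_t\inn{\xi,z}=\inn{\nabla(\pi+\inn{\xi,u}),z}$. The circulation of $\xi$ around every loop carried by the flow is thus constant in time. It vanishes initially, so $\xi=\nabla p$, and $(p,u)$ is a stable classical solution on $[0,T]$.

Part (ii) follows from Lemma \ref{lem:diff} with $\E=0$ and Gr\"onwall's inequality. Restarting the construction defines $T^*$, and (i) follows.

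For (iii), Moser's product and commutator inequalities give the transport estimate
\[
\norm{\tilde\xi(t)}_Y\le C'\Bigl(\norm{\xi_0}_Y+\int_0^t(1+\norm u_Y)\Bigr),
\]
where $C'$ depends on the $C^{1,\alpha}$ bounds. Add to the definition of $\mathcal C$ the closed convex constraint $1+\norm{\xi(t)}_Y\le Be^{Lt}$. By Proposition \ref{prop:U}(b), it is preserved if first $B$ and then $L$ are chosen large. The time $T$ is unchanged, so finitely many steps cover any compact subinterval of $[0,T^*)$.
\end{proof}

\section{The continuation criterion}\label{sec:continuation}

\subsection{A linear estimate for the Hessian}
Along $\partial M$, let $\tau$ be the unit tangent for which $n=J\tau$ points inwards, and define $\kappa$ by $\nabla_\tau\tau=\kappa n$. For a stable pressure, set
\[
q:=\det A\ \text{ in }M,\qquad m:=\frac{\inn{A\tau,n}}{\inn{A\tau,\tau}}\ \text{ on }\partial M.
\]
It is essential that the following estimate is linear in $q$ and $m$. We prove it by the scaling method of Simon \cite{Sim97}.

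\begin{lemma}\label{lem:MA}
Let $\gamma\in(0,1)$ and $p\in C^{2,\gamma}(M)$, with $\norm{\nabla p}_{C^1}\le\Lambda$ and $\lambda(p)\ge1/\Lambda$. Then
\[
\norm A_{C^\gamma}\le C(\Lambda,\gamma)\bigl(1+\norm q_{C^\gamma(M)}+\norm m_{C^\gamma(\partial M)}\bigr).
\]
\end{lemma}

\begin{proof}
We first record a Liouville property. Let $\Phi\in C^2$ solve a constant coefficient equation $\tr(\sA D^2\Phi)=0$, with $\sA>0$, in the plane or in a closed half-plane. Suppose that $\abs{D^2\Phi}\le C(1+\abs y)^\gamma$. In the case of a half-plane, suppose also that $\partial_e\Phi$ is affine along the boundary for some $e\ne0$. Then $\Phi$ is quadratic. To see this, change variables linearly so that $\Phi$ is harmonic. Then $\partial_e\Phi$ is harmonic and of subquadratic growth, hence affine (in a half-plane, subtract an affine function and reflect). The equation determines the remaining second derivative.

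Now suppose that the lemma fails. Then there are pressures $p_j$ with
\[
H_j:=\norm{A_j}_{C^\gamma}\ge j\bigl(1+\norm{q_j}_{C^\gamma}+\norm{m_j}_{C^\gamma}\bigr).
\]
Since $A_j$ is bounded, along a subsequence there are points $x_j,x_j'$ with a common limit such that
\[
\abs{A_j(x_j)-A_j(x_j')}\ge c\delta_j,\qquad\text{where }r_j=\abs{x_j-x_j'},\quad\delta_j=H_jr_j^\gamma.
\]
Here we use a chart that flattens the boundary and in which $g$ is Euclidean at the limit point, together with the orthonormalized coordinate frame. We may assume that $\delta_j\to\delta\in[0,\infty)$ and that $A_j(x_j)$ converges to a matrix with symmetric part $S_0>0$. Note that $r_j/\delta_j\to0$.

Let $T_j$ be the second-order Taylor polynomial of $p_j$ at $x_j$, and define
\[
v_j(y)=\frac{(p_j-T_j)(x_j+r_jy)}{f(x_j)r_j^2\delta_j}.
\]
Then $[D^2v_j]_\gamma\le C$ and, locally uniformly,
\[
A_j(x_j+r_jy)=A_j(x_j)+\delta_j\bigl(D^2v_j(y)+o(1)\bigr).
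\]
A subsequence converges locally in $C^2$, up to the boundary, to a function $v$ on the plane or on a half-plane $\{y_2\ge-d\}$. The limit satisfies $\abs{D^2v}\le C\abs y^\gamma$, and $D^2v$ is not constant.

On bounded sets of the variable $y$, both $q_j$ and $m_j$ oscillate by $O(\delta_j/j)$. Dividing the increment of $\det A_j$ by $\delta_j$, we obtain
\[
\tr(\adj(S_0)D^2v)+\delta\det D^2v=0.
\]
Likewise, the identity $\inn{A_j\tau,n}=m_j\inn{A_j\tau,\tau}$ shows that $v_{12}-\bar mv_{11}$ is constant along the boundary line, for some $\bar m\in\R$. Thus $v_2-\bar mv_1$ is affine there. If $\delta=0$, the Liouville property makes $v$ quadratic, a contradiction.

If $\delta>0$, put $P=\frac12\inn{S_0y,y}+\delta v$. Its Hessian is a limit of symmetric parts of $A_j$, so it is bounded and uniformly positive. Moreover $\det D^2P=\det S_0$, and $P_2-\bar mP_1=c_0+c_1y_1$ on the boundary. The partial Legendre transform $\Phi(\eta,y_2)=\sup_{y_1}(\eta y_1-P)$ is defined on the same plane or half-plane and has bounded Hessian. It satisfies
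\[
\Phi_\eta=y_1,\qquad\Phi_2=-P_2,\qquad(\det S_0)\Phi_{\eta\eta}+\Phi_{22}=0.
\]
On the boundary, $\Phi_2+c_1\Phi_\eta=-c_0-\bar m\eta$. Hence $\Phi$, $P$ and $v$ are quadratic, again a contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:local}}
Suppose that $T^*<\infty$ and that $\norm{\nabla^2p}_{L^\infty}+1/\lambda(p)$ is bounded on $[0,T^*)$. By \eqref{eq:energy}, $\norm{\nabla p}_{C^1}$ is bounded. By Proposition \ref{prop:U}(c), $u$ is bounded in $C^\gamma$ for some $\gamma\in(0,\alpha]$.

In particular the matrix $N$ in \eqref{eq:N} is bounded. Since $\abs{Az}$ is comparable to $\abs z$, we get $\abs{D_t(Az)}\le C\abs{Az}$. It follows that $X_t$ and $X_t^{-1}$ are Lipschitz, uniformly on $[0,T^*)$, although no bound on $\nabla u$ is available yet.

Applying \eqref{eq:N} to a vector $z$ tangent to the boundary gives
\[
D_tm=\frac{\inn{N\tau,n}-m\inn{N\tau,\tau}}{\inn{A\tau,\tau}}-\kappa\inn{u,\tau}(1+m^2).
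\]
By this and \eqref{eq:det}, $D_tq$ and $D_tm$ are smooth functions of $(x,w,u,A)$, and these variables range in a compact set. Integrate along the bi-Lipschitz flow and apply Lemma \ref{lem:MA}:
\[
\norm{A(t)}_{C^\gamma}\le C\bigl(1+\norm{q(t)}_{C^\gamma}+\norm{m(t)}_{C^\gamma}\bigr)\le C+C\int_0^t\norm A_{C^\gamma}.
\]
Thus $\nabla p$ is bounded in $C^{1,\gamma}$, and so is $u$, by Proposition \ref{prop:U}(a). In particular $u$ is bounded in $C^\alpha$, and the same argument with $\gamma=\alpha$ bounds $\nabla p$ in $C^{1,\alpha}$. Part (i) then extends the solution beyond $T^*$. This contradiction proves (iv).\qed

\section{Finite-time breakdown}\label{sec:breakdown}

\subsection{Collisions on the boundary}
Fix a component $\Sigma$ of $\partial M$, parametrized periodically by arclength $s\in\R$ in the direction of $\tau$. On $\Sigma$ write $w=a\tau+bn$.

\begin{proposition}\label{prop:collision}
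There is $\beta_0>0$ such that for all $0<d\le\beta\le\beta_0$ there is $\eta>0$ with the following property. Let $p_0\in C^{2,\alpha}$ be stable, with $\norm{w_0}_{L^2(M)}<\eta$ and $\abs{b_0}<2\beta$ on $\Sigma$. Suppose that
\[
b_0(s_1)<-\beta,\qquad\abs{b_0(s_2)}<\beta/4\qquad\text{for some }s_1<s_2<s_1+d.
\]
Then $T^*\le4d/\beta$.
\end{proposition}

\begin{proof}
Assume that $T^*>t_1:=4d/\beta$, and note that $t_1\le4$. We work on the largest interval $[0,t']\subset[0,t_1]$ on which $\abs b\le3\beta$ on $\Sigma$.

\emph{Step 1: $a$ is small.} Stability gives $\inn{A\tau,\tau}=\partial_sa-\kappa b+f>0$, so $\partial_sa\ge-C$. If $\abs a=\mu$ at some point, then $a$ has a fixed sign and $\abs a\ge\mu/2$ on an adjacent interval of length $\mu/(2C)$. This interval is shorter than $\Sigma$, because $fa=\partial_sp$ has zero mean. On it, $p$ is monotone with slope at least $c\mu$ in absolute value. The trace and Poincar\'e inequalities, with \eqref{eq:energy}, give
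\[
c\mu^{5/2}\le\inf_{k\in\R}\norm{p-k}_{L^2(\Sigma)}\le C\eta.
\]
Hence $\abs a\le\eps':=C\eta^{2/5}$.

\emph{Step 2: motion of boundary particles.} Along a trajectory $s(t)$ in $\Sigma$, Equation \eqref{eq:w} for $z=a+ib\in\mathbb C$ reads
\[
\dot z+i\kappa\dot sz+f\dot s=ifz.
\]
Let $E(s)=\exp(i\int_0^s\kappa)$ and $\Gamma(s)=\int_0^sfE$. The point $Z=\Gamma(s)+E(s)z$ then satisfies $\dot Z=ifEz$, an equation free of the uncontrolled velocity $\dot s$. Define $(\sigma,\nu)$ near $(s,b)$ by
\[
Z=\Gamma(\sigma)+iE(\sigma)\nu.
\]
When $a=0$ the solution is $(\sigma,\nu)=(s,b)$, and the Jacobian of the right-hand side is $f-\kappa\nu$. If $\beta_0$ is small, the implicit function theorem defines $(\sigma,\nu)$ as a smooth function of $(s,a,b)$, with
\[
\sigma=s+O(\eps'),\qquad\nu=b+O(\eps').
\]
The estimates are uniform in $s$ by periodicity. Differentiating in time,
\[
E(\sigma)\bigl((f(\sigma)-\kappa(\sigma)\nu)\dot\sigma+i\dot\nu\bigr)=\dot Z=-f(\sigma)E(\sigma)\nu+O(\eps').
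\]
Therefore
\begin{equation}\label{eq:burgers}
\dot\sigma=-\frac{f(\sigma)}{f(\sigma)-\kappa(\sigma)\nu}\,\nu+O(\eps'),\qquad\dot\nu=O(\eps').
\end{equation}

\emph{Step 3: collision.} By \eqref{eq:burgers}, $b$ changes by $O(\eps')$ along every boundary trajectory. For small $\eta$ this forces $t'=t_1$. Choose $\beta_0$ so that the fraction in \eqref{eq:burgers} lies in $[4/5,6/5]$. The particle starting at $s_1$ has $\dot\sigma\ge4\beta/5-O(\eps')$, while the one starting at $s_2$ has $\dot\sigma\le3\beta/10+O(\eps')$. Their positions satisfy
\[
s_2(t_1)-s_1(t_1)\le d-\tfrac12\beta t_1+O(\eps')=-d+O(\eps').
\]
This is negative for small $\eta$. But trajectories of a Lipschitz field on $\R$ cannot cross.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breakdown}(a)]
Take $\beta$ small, and then $d\le\beta$ so small that $4d/\beta\le\eps$. Choose a smooth function $\phi$ on $\Sigma$ with $0<\phi/f<2\beta$, such that $\phi/f>\beta$ at $s_1$ and $\phi/f<\beta/4$ at $s_2$, for some $s_1<s_2<s_1+d$. Let $\chi$ vanish on $[1,\infty)$, with $\chi'(\rho)=-\exp(-\rho/(1-\rho))$ on $[0,1)$. Then $\chi''\ge(\chi')^2$. In Fermi coordinates $(s,r)$ near $\Sigma$, define
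\[
p_0=\delta\,\phi(s)\chi(r/\delta),
\]
and extend it by zero. We have $b_0=-\phi/f$ on $\Sigma$. As $\delta\to0$,
\[
\norm{w_0}_{L^2}=O(\sqrt\delta),\qquad\abs{\nabla p_0}\le C\beta+o(1).
\]
In the orthonormal frame of these coordinates, the $nn$ entry of $\nabla^2p_0$ is $\phi\chi''/\delta$. The $\tau n$ entry is $\phi'\chi'+o(1)$, and the $\tau\tau$ entry is $O(\beta)+o(1)$. Since
\[
2\abs{\phi'\chi'z_1z_2}\le\frac{\phi\chi''}\delta z_2^2+\frac{\delta(\phi')^2}\phi z_1^2,
\]
we get $\lambda(p_0)\ge\min f^2-C\beta-o(1)$. For small $\delta$, Proposition \ref{prop:collision} applies. Apart from stability, its hypotheses are open conditions in $C^1$.

If $K\equiv0$ and $f$ is constant, then $A$ is symmetric and, by \eqref{eq:det}, $\det A$ is transported. Thus $1/\lambda(p_t)\le C(1+\norm{\nabla^2p_t}_{L^\infty})$, and the last assertion follows from Theorem \ref{thm:local}(iv).
\end{proof}

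\subsection{A degenerate final state}
\begin{proposition}\label{prop:final}
Suppose that $f$ is not constant or that $K\not\equiv0$. There are $p_*\in C^\infty(M)$ and an interior point $x_*$ such that $Q_*=Q[\nabla p_*]$ satisfies
\[
Q_*\ge c\,d(x,x_*)^2\I,\qquad\tr Q_*>0,\qquad\det S_*(x_*)=0,
\]
and such that $G(x_*,w_*,u_*,A_*)<0$. Here $w_*,A_*,S_*$ are associated with $p_*$, and $u_*$ is the solution of \eqref{eq:lin} with $Q=Q_*$ and $F=fJ\nabla p_*$.
\end{proposition}

\begin{proof}
We superpose a concentrated degenerate profile on a small background flow.

\emph{Step 1: the profile.} Choose $\chi_1,\chi_2\in C_c^\infty(\R)$ with $\chi_1(0)\ne0$ and $\chi_2\ge0$. We require that each of $\chi_1''$ and $\chi_2$ has maximum $1$, attained only at $0$ and non-degenerate. Let $\Pi(y)=-\chi_1(y_1)\chi_2(y_2/R)$. With $z=y_2/R$,
\[
1-\chi_1''(y_1)\chi_2(z)\ge c\min\{1,y_1^2+z^2\},\qquad\chi_2'(z)^2\le C\min\{1,z^2\}.
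\]
The off-diagonal entry of $\I+D^2\Pi$ is $-\chi_1'\chi_2'/R$, and its second diagonal entry is $1+O(R^{-2})$. We can therefore fix $R$ so large that
\[
\I+D^2\Pi\ge c\min\{1,\abs y^2\}\I,\qquad\I+D^2\Pi(0)=\operatorname{diag}(0,\ell),\qquad0<\ell\ne1.
\]
Fix also a disc $B_L$ containing the support of $\Pi$.

\emph{Step 2: the background.} Choose an interior point $x_0$, positively oriented normal coordinates at $x_0$, and $w^0\in T_{x_0}M$, as follows. If $f$ is not constant, we require
\begin{equation}\label{eq:case1}
(\ell-1)\inn{\nabla f(x_0),Jw^0}<0.
\end{equation}
If $f$ is constant, we require
\begin{equation}\label{eq:case2}
K(x_0)w^0_1w^0_2>0.
\end{equation}
Given $\rho>0$, cut off a linear function at a small scale. This produces a smooth $h$, supported in the interior, with
\[
h(x_0)=0,\qquad\nabla h(x_0)=f(x_0)w^0,\qquad\norm h_{C^{1/2}}\le\rho.
\]
Below, $\sigma\downarrow0$ and the terms $O(\cdot)$ may depend on $h$. Let $\bar p=\sigma h$, $\bar Q=Q[\nabla\bar p]$ and $\bar u=U[\nabla\bar p]$. Then $\bar u=O(\sigma)$ in every $C^k$. The field $\bar u-\sigma J\nabla(h/f)$ solves \eqref{eq:lin} with matrix $\bar Q$ and
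\[
F=\sigma hJ\nabla f-\sigma(\bar Q-f^2\I)J\nabla(h/f).
\]
By \eqref{eq:half}, with $C$ independent of $h$,
\begin{equation}\label{eq:ubar}
\abs{\bar u(x_0)-\sigma Jw^0}\le C\rho\sigma+O(\sigma^2).
\end{equation}

\emph{Step 3: superposition.} Put $\eps=\sigma^2$ and
\[
p_*=\bar p+\varpi,\qquad\varpi(x)=\theta\eps^2f(x_0)^2\,\Pi(x/\eps).
\]
In an orthonormal frame and in the variable $y=x/\eps\in B_{2L}$, the matrix $Q_*/f(x_0)^2$ is a smooth function of $(y,\theta,\sigma)$. At $\sigma=0$ it equals $\I+\theta D^2\Pi$. Let $\mu$ be the lowest eigenvalue of its symmetric part. Near $(0,1,0)$ this eigenvalue is simple, hence smooth, and at that point
\[
\mu=0,\qquad\nabla_y\mu=0,\qquad D_y^2\mu>0,\qquad\partial_\theta\mu=-1.
\]
The implicit function theorem gives $\theta=1+O(\sigma)$ and $y_*=O(\sigma)$ at which $\mu$ and $\nabla_y\mu$ vanish. For this $\theta$ we have $\mu\ge c\abs{y-y_*}^2$ on $B_{2L}$, uniformly for small $\sigma$. Outside the support of $\varpi$, $Q_*=\bar Q$ is uniformly positive. Thus $Q_*$ has the required properties with $x_*=\eps y_*$, and $u_*$ exists by Proposition \ref{prop:deg}(a).

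\emph{Step 4: the velocity at $x_*$.} We have $\nabla^2\varpi\,\bar u=\nabla\inn{\bar u,\nabla\varpi}-(\nabla\bar u)^T\nabla\varpi$. Hence $v=u_*-\bar u$ solves \eqref{eq:lin} with matrix $Q_*$ and
\[
F=fJ\nabla\varpi+(\nabla\bar u)^T\nabla\varpi+\inn{\bar u,\nabla\log f}\nabla\varpi.
\]
The rescaled field $\eps^{-1}F(\eps y)$ is supported in $B_L$ and bounded in every $C^k$. Write $v=J\nabla\phi$ near $x_0$ and put $\tilde\phi(y)=\eps^{-2}\phi(\eps y)$. Then $\diva(\sA\nabla\tilde\phi)$ is bounded in every $C^k(B_{2L})$, for a matrix $\sA$ that satisfies the hypotheses of Lemma \ref{lem:KN} uniformly in $\sigma$. The identity $\int_M\inn{Q_*v,v}=\int_M\inn{F,v}$ rescales to give
\[
\int_{B_{2L}}\inn{\sA\nabla\tilde\phi,\nabla\tilde\phi}\le C\norm{\nabla\tilde\phi}_{L^2(B_L)}.
\]
By the lemma, $\norm{\nabla\tilde\phi}_{H^2(B_L)}\le C(1+\norm{\nabla\tilde\phi}_{L^2(B_L)}^{1/2})$. So $\nabla\tilde\phi$ is uniformly bounded on $B_L$, and $v(x_*)=O(\eps)$.

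Together with \eqref{eq:ubar}, this shows that at $x_*$
\[
A_*=f(x_0)\operatorname{diag}(0,\ell)+O(\sigma),\quad w_*=\sigma w^0+O(\sigma^2),\quad\abs{u_*-Jw_*}\le C\rho\sigma+O(\sigma^2).
\]
Insert these values in \eqref{eq:det} and \eqref{eq:G}. If $f$ is not constant, we use $\omega D_t\omega=O(\sigma^2)$ and obtain
\[
G\le\sigma\bigl(f(x_0)(\ell-1)\inn{\nabla f(x_0),Jw^0}+C\rho\bigr)+O(\sigma^2).
\]
If $f$ is constant, then $\omega\equiv0$ and
\[
G\le\sigma^2\bigl(-K(x_0)f\ell\,w_1^0w_2^0+C\rho\bigr)+O(\sigma^3).
\]
By \eqref{eq:case1} or \eqref{eq:case2}, $G<0$ if first $\rho$ and then $\sigma$ are small enough.
\end{proof}

\subsection{Solving backwards from the final state}
\begin{proof}[Proof of Theorem \ref{thm:breakdown}(b)]
We place the final time at $t=0$ and write $s=-t$. The notation $O(s^\infty)$ means a bound $C_Ns^N$ for every $N$.

\emph{Step 1: an approximate solution.} Insert formal series $\sum t^jp^{(j)}$ and $\sum t^ju^{(j)}$, with $p^{(0)}=p_*$, into \eqref{eq:p}. At order $j$ we get
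\[
(j+1)\nabla p^{(j+1)}+Q_*u^{(j)}=F_j,\qquad u^{(j)}\in\D,
\]
where $F_j$ depends only on $p^{(0)},\dots,p^{(j)}$ and $u^{(0)},\dots,u^{(j-1)}$. Proposition \ref{prop:deg}(a) solves these equations recursively in $C^\infty$, with $u^{(0)}=u_*$. Borel summation, with cutoffs depending only on $t$, gives smooth $p^a$ and $u^a$ with $u^a(t)\in\D$. The error $\E$ of Lemma \ref{lem:diff} is $O(s^\infty)$ in every $C^k$.

Since $\E$ vanishes to infinite order at $t=0$, Identity \eqref{eq:G} holds for $(p^a,u^a)$ at that time. The function $\det S_*$ has a minimum at $x_*$, so $\partial_t\det S^a(0,x_*)=G<0$. By Taylor's formula, for small $s>0$,
\begin{equation}\label{eq:Qa}
Q^a:=Q[\nabla p^a]\ge c\bigl(s+d(x,x_*)^2\bigr)\I,\qquad\lambda(p^a_{-s})\le Cs.
\end{equation}

\emph{Step 2: uniform estimates.} Reversing time, velocity and orientation preserves \eqref{eq:p}, so Theorem \ref{thm:local} also applies backwards in time. For small $s_0>0$, let $(p,u)$ be the backward solution with $p=p^a$ at $s=s_0$. Fix $k\ge3$. With $\zeta$ and $v$ as in Lemma \ref{lem:diff}, put $y_j(s)=\norm\zeta_{H^j}$.

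We work on an interval $[s_0,s']$ on which $y_k\le s^2$, with $s'\le s_k$. The small number $s_k$ and all constants will be independent of $s_0$. On this interval $\lambda(p)\ge cs$, so Lemma \ref{lem:diff} gives
\[
y_0'\le Cs^{-1}y_0+O(s^\infty),\qquad y_0(s_0)=0.
\]
For $N>C$, Gr\"onwall's inequality yields
\begin{equation}\label{eq:fuchs}
y_0(s)\le C_N\int_{s_0}^s(s/r)^Cr^N\,dr\le C_N's^{N+1}.
\end{equation}
Thus $y_0$ and $\norm v_{L^2}$ are $O(s^\infty)$.

For higher derivatives, write the equation for the difference as
\begin{equation}\label{eq:high}
\partial_t\zeta+\nabla_u\zeta+Q^av=\inn{u,\nabla\log f}\zeta+fJ\zeta-\E.
\end{equation}
Take the curl, and recall that $\nabla_u\zeta=(\nabla\zeta)^Tu$. By \eqref{eq:cancel}, and because $H^{k-1}$ is an algebra,
\[
\norm{\curl(Q^av)}_{H^{k-1}}\le C(1+\norm v_{H^k})y_k+O(s^\infty).
\]
Now apply Proposition \ref{prop:deg}(b), using \eqref{eq:Qa}. Since $y_k\le s^2$, the term containing $\norm v_{H^k}$ is absorbed for small $s_k$. This leaves
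\[
\norm v_{H^k}\le Cs^{-1}y_k+O(s^\infty).
\]
In particular $u$ is bounded in $H^k$. As $u$ is tangent to the boundary, the $H^k$ energy estimate for \eqref{eq:high} gives
\[
y_k'\le C(1+\norm u_{H^k})y_k+C\norm v_{H^k}+O(s^\infty)\le Cs^{-1}y_k+O(s^\infty).
\]
As in \eqref{eq:fuchs}, we conclude that $y_k$ and $\norm v_{H^k}$ are $O(s^\infty)$. For small $s_k$ this improves the assumption to $y_k\le s^2/2$. By continuity and Theorem \ref{thm:local}(iv), the solution exists, with these bounds, on all of $[s_0,s_k]$.

\emph{Step 3: compactness.} Let $s_0\to0$. On compact subintervals of $[-s_3,0)$ the solutions are uniformly stable, their pressure gradients are bounded in $H^3$, and $\partial_t\nabla p$ is bounded. By the Arzel\`a--Ascoli theorem and the continuity of $U$, a subsequence converges to a stable classical solution on $[-s_3,0)$. For every $k$, the limit satisfies $\norm\zeta_{H^k}+\norm v_{H^k}=O(s^\infty)$ as $s\to0$. By Theorem \ref{thm:local}(iii), it is smooth in space on the whole interval.

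The limit therefore extends continuously, in $C^\infty(M)$, to the value $(\nabla p_*,u_*)$ at $t=0$. By \eqref{eq:Qa}, $\lambda(p_t)$ is comparable to $\abs t$. Finally, for any classical continuation, \eqref{eq:G} shows that $\det S$ becomes negative along the trajectory through $x_*$. A translation in time completes the proof.
\end{proof}

\section{The equator: proof of Theorem \ref{thm:equator}}\label{sec:equator}
The initial stability matrix is $Q_0=f^2\I+\sigma B$, where $B=\nabla^2h-\nabla h\otimes\nabla f/f$ is smooth and supported in $\operatorname{supp}h$. Hence $Q_0\ge\frac12f^2\I$ for small $\sigma$. Suppose that a solution exists, and put $w=-Ju_G$.

\emph{Step 1: the equation at time zero.} We have, in $L^1(M)$,
\[
w_t-w_0=\int_0^t(fJw-\nabla_uw-fu).
\]
Multiply by $f/t$ and test against $J\nabla\varphi$, with $\varphi$ smooth and supported in the interior of $M$. The left-hand side vanishes because $fw$ is a gradient. Along a sequence $t\to0$, the averages $t^{-1}\int_0^tu$ converge weakly in $L^2$ to a field $J\nabla\psi\in\D$. Here $\psi\in H^1(M)$, and $\psi$ vanishes on the boundary if $M$ is the hemisphere. Since $w_t\to w_0$ in $H^1$, we obtain
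\begin{equation}\label{eq:t0}
\int f^2\inn{\nabla\psi,\nabla\varphi}+\sigma\int\inn{BJ\nabla\psi,J\nabla\varphi}=\sigma\int f\inn{\nabla h,\nabla\varphi}.
\end{equation}
By density this holds for all $\varphi\in H^1_0(M)$.

Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. If $M$ is the sphere, take $\varphi=\eta(-x_3/\eps)\psi$. This gives
\[
\int f^2\eta(-x_3/\eps)\abs{\nabla\psi}^2\le C\eps\norm\psi_{H^1}^2.
\]
So $\psi$ is constant on the southern hemisphere, and we normalize it to be zero there. In both cases, then, $\psi$ has zero trace on the equator. Taking $\varphi=\psi$ in \eqref{eq:t0} gives
\begin{equation}\label{eq:small}
\norm{f\nabla\psi}_{L^2}\le2\abs\sigma\norm{\nabla h}_{L^2}.
\end{equation}

\emph{Step 2: a singular test function.} On $\{x_3>0\}$ let $k=x_1/x_3$. Since $\Delta x_i=-2x_i$, the bounded field $f^2\nabla k=x_3\nabla x_1-x_1\nabla x_3$ is divergence free. Take $\varphi=\eta_\eps k$ in \eqref{eq:t0}, with $\eta_\eps=\eta(x_3/\eps)$. After an integration by parts, the first term becomes
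\[
\int f^2\inn{k\nabla\psi-\psi\nabla k,\nabla\eta_\eps}.
\]
On the strip $\Omega_\eps=\{0<x_3<2\eps\}$ we have $\abs{f^2k}\le2\eps$. Because $\psi$ has zero trace, $\int_{\Omega_\eps}\abs\psi\le C\eps\int_{\Omega_\eps}\abs{\nabla\psi}$. The term is therefore bounded by $C\int_{\Omega_\eps}\abs{\nabla\psi}$, which tends to zero with $\eps$. Dividing by $\sigma$, we conclude that
\[
\int\inn{BJ\nabla\psi,J\nabla k}=\int f\inn{\nabla h,\nabla k}=\int h\inn{\nabla f,\nabla k}=-\int\frac{hx_1}{x_3^2}.
\]
The right-hand side is a non-zero number independent of $\sigma$. By \eqref{eq:small}, the left-hand side is at most $C(h)\abs\sigma$ in absolute value, since $f$ is bounded below on the support of $B$. For small $\sigma$ this is a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{ACDF12} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, Comm. Partial Differential Equations 37 (2012), 2209--2227.
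\bibitem{A26} V. Armegioiu, \emph{The semigeostrophic--Euler limit via perturbative Monge--Amp\`ere estimates}, arXiv:2601.04797.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{BKM84} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.
\bibitem{BB98} J.-D. Benamou and Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem}, SIAM J. Appl. Math. 58 (1998), 1450--1461.
\bibitem{CCF18} J. Cheng, M. Cullen and M. Feldman, \emph{Classical solutions to semi-geostrophic system with variable Coriolis parameter}, Arch. Ration. Mech. Anal. 227 (2018), 215--272.
\bibitem{C06} M. J. P. Cullen, \emph{A mathematical theory of large-scale atmosphere/ocean flow}, Imperial College Press, 2006.
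\bibitem{CDRS05} M. J. P. Cullen, R. J. Douglas, I. Roulstone and M. J. Sewell, \emph{Generalized semi-geostrophic theory on a sphere}, J. Fluid Mech. 531 (2005), 123--157.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{H75} B. J. Hoskins, \emph{The geostrophic momentum approximation and the semi-geostrophic equations}, J. Atmos. Sci. 32 (1975), 233--242.
\bibitem{HB72} B. J. Hoskins and F. P. Bretherton, \emph{Atmospheric frontogenesis models: mathematical formulation and solution}, J. Atmos. Sci. 29 (1972), 11--37.
\bibitem{KN67} J. J. Kohn and L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. 20 (1967), 797--872.
\bibitem{L06} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. 38 (2006), 795--823.
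\bibitem{M90} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.
\bibitem{Sch95} G. Schwarz, \emph{Hodge decomposition: a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.
\bibitem{S22} L. Silini, \emph{Local existence of smooth solutions for the semigeostrophic equations on curved domains}, arXiv:2206.06191.
\bibitem{Sim97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{W18} M. Wilkinson, \emph{Local-in-time physical solutions of the incompressible semi-geostrophic equations in Eulerian coordinates}, arXiv:1807.01006.
\end{thebibliography}

\end{document}
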